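# A short proof of the van de Geer–Muro lower bound for sparse quadratic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van de Geer and Muro proved an almost isometric lower bound for an empirical quadratic form, uniformly over an ℓ₁-ball, under weak isotropy of any order $m>2$. Their proof uses symmetrization, the Ledoux–Talagrand contraction principle and Bousquet's version of Talagrand's inequality. We give a self-contained proof that invokes none of these. It reveals the rows one at a time, puts linear noise in place of the rows not yet seen, and follows the expected minimum. The resulting bound has smaller constants and one term fewer.

## 1. The theorem and what is new

Let $X_1,\dots,X_n$ be independent copies of a random vector $X\in\mathbb R^p$ with finite second moments. We do not assume that $X$ is centred or that $\Sigma=\mathbb E XX^{\mathsf T}$ is invertible. Put

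$$
Q(u)=\frac1n\sum_{i=1}^n\langle X_i,u\rangle^2,\qquad
\mathbb S=\{u:u^{\mathsf T}\Sigma u=1\},\qquad
\mathbb S_M=\{u\in\mathbb S:\|u\|_1\le M\}.
$$

Index sets are assumed nonempty, since otherwise there is nothing to prove. There are two hypotheses.

**(I) Weak isotropy.** For some $m>2$ and $C>0$,
$$\mathbb P(|\langle X,u\rangle|>s)\le (C/s)^m\qquad\text{for all }u\in\mathbb S,\ s>0.$$

**(B) Bernstein coordinates.** For some $\sigma,\kappa>0$, every coordinate $X^{(j)}$ satisfies
$$\mathbb E|X^{(j)}|^k\le \tfrac{k!}{2}\,\kappa^{k-2}\sigma^2\qquad\text{for }k=2,3,\dots$$

Write

$$
\theta=\frac{m-2}{m-1},\qquad
D_m=(2C)^{\frac m{m-1}}\,\frac{m-1}{m-2},\qquad
\delta_n=\sigma\sqrt{\frac{2\log(2p)}n}+\kappa\,\frac{\log(2p)}n .
$$

The main theorem of van de Geer and Muro [1, Theorem 3.1] covers two cases:

- **(a)** (I) holds, $T=\mathbb S$ and $r=\sqrt{p/n}$.
- **(b)** (I) and (B) hold, $T=\mathbb S_M$ and $r=M\delta_n$.

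It states that in either case, for every $t>0$, with probability at least $1-e^{-t}$,

$$
\inf_{T}Q\ \ge\ 1-D_m\Big(16\,r+\sqrt{2t/n}\Big)^{\theta}-\frac{8D_m^2}{3}\Big(\frac tn\Big)^{\theta}. \tag{1}
$$

We prove the following, which implies (1) for all values of the parameters.

**Theorem.** *In case (a) and in case (b), for every $t>0$, with probability at least $1-e^{-t}$,*

$$
\inf_{T}Q\ \ge\ 1-\frac{D_m}{2}\Big(4\,r+\sqrt{2t/n}\Big)^{\theta}. \tag{2}
$$

### Earlier results and proofs

The proof in [1] truncates the squares and bounds the expected supremum of the resulting empirical process by symmetrization and contraction [2]. It then applies Bousquet's inequality [3], which is itself proved by the entropy method.

For case (a), Srivastava and Vershynin [4] had obtained the same exponent in expectation. Better rates in $p/n$ are due to Koltchinskii and Mendelson [5], using VC theory and Talagrand's inequality; to Oliveira [6], using a PAC-Bayesian argument under a fourth-moment condition; and to Yaskov [7], using resolvent barriers. We do not recover those rates. They depend on the dimension, and say nothing about (b) when $p>n$.

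For case (b), the other known methods give different statements or need comparable machinery.

- Oliveira's transfer principle [6] requires an additional upper bound on all column norms; see [1, Section 5].
- The small-ball method of Lecué and Mendelson [8] gives a positive lower bound that does not tend to 1.
- Mendelson's bound for general heavy-tailed classes [9] uses covering numbers and Talagrand's inequality.
- Replacing Bousquet's inequality in [1] by the bounded differences inequality weakens the confidence term from $(t/n)^{(m-2)/(2m-2)}$ to $(t/n)^{(m-2)/(2m)}$.
- Marchina [10, 11] proves one-sided concentration for suprema by martingale decompositions and comparison inequalities. This offers an alternative to the concentration step, but the expected supremum must still be bounded separately.

I know of no earlier proof of the full statement (1) that is simpler than the one in [1].

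### What is new

The contribution is the argument of Section 2. A single induction over the rows does the work of symmetrization, contraction and concentration together. The whole proof uses only the inequalities of Markov, Jensen and Cauchy–Schwarz and Taylor bounds for the exponential. No result from the references is used.

As by-products, the constant 16 becomes 4 and the last term of (1) disappears. The factor $\frac12$ in (2) is only arithmetic, and is also available in the original proof.

## 2. The main inequality

Let $\varepsilon_1,\dots,\varepsilon_n$ be independent uniform signs, independent of the rows. For $T\subset\mathbb S$ put

$$
W=\frac1n\sum_{i=1}^n\varepsilon_iX_i,\qquad R(T)=\mathbb E\sup_{u\in T}\langle W,u\rangle .
$$

Fix $K>0$ and let $\varphi(x)=\min(x^2,K^2)$. This function is $2K$-Lipschitz and satisfies $0\le\varphi(x)\le x^2$ and $\varphi(x)^2\le K^2x^2$.

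**Proposition.** *Let $T\subset \mathbb S$, and suppose that $\mathbb E\varphi(\langle X,u\rangle)\ge\mu$ for all $u\in T$. Then for every $t>0$, with probability at least $1-e^{-t}$,*

$$
\inf_TQ\ \ge\ \mu-K\Big(4R(T)+\sqrt{2t/n}\Big). \tag{3}
$$

**Proof.** Suppose first that $T$ is finite. All minima are over $T$, and $\mathbb E_k$ denotes conditional expectation given $X_1,\dots,X_k$. For $0\le k\le n$ define

$$
S_k(u)=\sum_{i\le k}\varphi(\langle X_i,u\rangle)+4K\sum_{i>k}\varepsilon_i\langle X_i,u\rangle,
\qquad V_k=\mathbb E_k\min S_k .
$$

Then $V_n\le n\min Q$, and $V_0=-4KnR(T)$ because $W$ is symmetric. We show that each step raises $V_k$ by at least $\mu$ on average and has a sub-Gaussian lower tail.

Fix $k\ge1$. Write $z(u)=\langle X_k,u\rangle$, and let $A$ be $S_k$ with its $k$-th term deleted. Thus

$$
S_k=A+\varphi(z),\qquad S_{k-1}=A+4K\varepsilon_kz .
$$

Let $v$ minimize $A$, with ties broken by a fixed ordering of $T$, and put $Y=\varphi(z(v))$. Neither $A$ nor $v$ involves $(X_k,\varepsilon_k)$. Integrating over $X_k$ first therefore gives

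$$
\mathbb E_{k-1}Y\ge\mu,\qquad \mathbb E_{k-1}Y^2\le K^2. \tag{4}
$$

*The mean of a step.* Let $u\in T$, and choose $\eta=\pm1$ with $\eta\,(z(v)-z(u))\ge0$. Since $A(u)\ge A(v)$ and $\varphi$ is $2K$-Lipschitz,

$$
\begin{aligned}
S_k(u)&\ge \tfrac12\big[A(u)+A(v)\big]+Y-2K|z(v)-z(u)|\\
&=Y+\tfrac12\big[A(u)+4K\eta z(u)\big]+\tfrac12\big[A(v)-4K\eta z(v)\big]\\
&\ge Y+\tfrac12\min(A+4Kz)+\tfrac12\min(A-4Kz).
\end{aligned}
$$

The last two terms together are the average of $\min S_{k-1}$ over $\varepsilon_k$. Minimize over $u$, apply $\mathbb E_{k-1}$ and use (4):

$$
\mathbb E_{k-1}V_k\ \ge\ V_{k-1}+\mu. \tag{5}
$$

*The lower tail of a step.* Since $S_k\ge A$ and $S_k(v)=\min A+Y$,

$$
0\le\min S_k-\min A\le Y .
$$

Hence $G=\mathbb E_k(\min S_k-\min A)$ is nonnegative, and $\mathbb E_{k-1}G^2\le K^2$ by Jensen's inequality and (4). For $x\geq 0$ we have $e^{-x}\le1-x+x^2/2$. So for $\lambda>0$,

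$$
\mathbb E_{k-1}e^{-\lambda G}\le 1-\lambda\mathbb E_{k-1}G+\tfrac12\lambda^2K^2
\le\exp\big(-\lambda\mathbb E_{k-1}G+\tfrac12\lambda^2K^2\big).
$$

The difference $V_k-G=\mathbb E_k\min A$ depends only on $X_1,\dots,X_{k-1}$, because $A$ does not involve $X_k$. Multiplying by $e^{-\lambda(V_k-G)}$ and using (5) gives

$$
\mathbb E_{k-1}e^{-\lambda V_k}
\le\exp\big(-\lambda\mathbb E_{k-1}V_k+\tfrac12\lambda^2K^2\big)
\le e^{-\lambda V_{k-1}}\,e^{-\lambda\mu+\lambda^2K^2/2}. \tag{6}
$$

*Conclusion.* Iterating (6) yields $\mathbb E\,e^{-\lambda(V_n-V_0-n\mu)}\le e^{n\lambda^2K^2/2}$. Markov's inequality with $\lambda=\sqrt{2t/n}\,/K$ gives

$$
\mathbb P\big(V_n<V_0+n\mu-K\sqrt{2nt}\,\big)\le e^{-2t}e^{t}=e^{-t}.
$$

This proves (3) for finite $T$.

For general $T$, take finite sets $T_1\subset T_2\subset\cdots\subset T$ whose union is dense in $T$. Let $c$ be the right side of (3). Since $R(T_j)\le R(T)$, each event $\{\min_{T_j}Q<c\}$ has probability at most $e^{-t}$. By continuity of $Q$, these events increase to $\{\inf_TQ<c\}$. ∎

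## 3. Proof of the Theorem

It remains to check that $R(T)\le r$ and to choose $K$. These computations are standard, and the proof in [1] needs them as well.

**The bound $R(T)\le r$ in case (a).** Almost surely $X$ is orthogonal to the kernel of $\Sigma$, so $W$ lies in the range of $\Sigma$. Also $\mathbb EWW^{\mathsf T}=\Sigma/n$. With $\Sigma^+$ the pseudo-inverse, Cauchy–Schwarz gives

$$
R(\mathbb S)\le\mathbb E\sqrt{W^{\mathsf T}\Sigma^+W}\le\sqrt{\operatorname{tr}(\Sigma^+\Sigma)/n}\le\sqrt{p/n}.
$$

**The bound $R(T)\le r$ in case (b).** Clearly $R(\mathbb S_M)\le M\,\mathbb E\|W\|_\infty$. Let $a>0$ and $\lambda=1/(\kappa+a)$. Each $\varepsilon_iX_i^{(j)}$ has mean zero, so (B) gives

$$
\mathbb E\,e^{\pm\lambda\varepsilon_iX_i^{(j)}}
\le1+\frac{\lambda^2\sigma^2}2\sum_{k\ge2}(\lambda\kappa)^{k-2}
=1+\frac{\lambda\sigma^2}{2a}\le e^{\lambda\sigma^2/(2a)} .
$$

By Jensen's inequality and independence of the rows,

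$$
e^{\lambda n\mathbb E\|W\|_\infty}\le\sum_{j=1}^p\mathbb E\big(e^{\lambda nW_j}+e^{-\lambda nW_j}\big)\le 2p\,e^{n\lambda\sigma^2/(2a)}.
$$

Therefore $\mathbb E\|W\|_\infty\le(\kappa+a)\log(2p)/n+\sigma^2/(2a)$. For $a=\sigma\sqrt{n/(2\log(2p))}$ the right side equals $\delta_n$.

**The choice of $K$.** For $u\in\mathbb S$, hypothesis (I) gives

$$
1-\mathbb E\varphi(\langle X,u\rangle)=\int_K^\infty2s\,\mathbb P(|\langle X,u\rangle|>s)\,ds\le\frac{2C^mK^{2-m}}{m-2}.
$$

Put $b=4r+\sqrt{2t/n}$ and $K=(2C^m/b)^{1/(m-1)}$, so that $2C^mK^{2-m}=Kb$. By the Proposition, with probability at least $1-e^{-t}$,

$$
1-\inf_TQ\le\frac{Kb}{m-2}+Kb=\frac{m-1}{m-2}\,(2C^m)^{\frac1{m-1}}\,b^{\theta}=\frac{D_m}2\,b^\theta .
$$

This is (2). ∎

## 4. Consequences and credit

**Other moment assumptions.** Hypothesis (B) was used only to bound $\mathbb E\|W\|_\infty$. Under (I) alone, the proof gives (2) for every $T\subset\mathbb S$ and every $r\ge R(T)$. In particular, any other bound on $\mathbb E\|W\|_\infty$ may replace $\delta_n$. This includes the bound in [1, Section 3.1] for coordinates with about $\log p$ moments.

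**Compatibility constants and restricted eigenvalues.** The lower bounds of [1, Theorem 4.1] follow by scaling, as they do there. Fix a nonempty $J\subset\{1,\dots,p\}$ and $L>0$. Let $N(u)=\|u_J\|_1/\sqrt{|J|}$ for the compatibility constant, or $N(u)=\|u_J\|_2$ for the restricted eigenvalue. Put

$$
U=\{u:N(u)=1,\ \|u_{J^c}\|_1\le L\|u_J\|_1\},\qquad
\gamma^2=\inf_{u\in U}u^{\mathsf T}\Sigma u,
$$

and suppose $\gamma>0$. Every $u\in U$ has $\|u\|_1\le(L+1)\sqrt{|J|}$. Hence $u/\sqrt{u^{\mathsf T}\Sigma u}\in\mathbb S_M$ for $M=(L+1)\sqrt{|J|}/\gamma$. It follows that $\inf_UQ\ge\gamma^2\inf_{\mathbb S_M}Q$, and (2) applies.

**Origins of the ideas.**

- The truncation and the choice of $K$ are those of [1].
- The use of $e^{-x}\le 1-x+x^2/2$ for lower tails of nonnegative variables is classical. See Maurer [12] and, for adapted sequences in the eigenvalue problem, Yaskov [7, Lemma 4.4].
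- Controlling the martingale increments of an extremum by leaving out one variable is a known device; see Marchina [10, 11]. I do not claim one-sided concentration itself as new.
- Removing an absolute value by choosing a sign, as in the derivation of (5), comes from the elementary proof of the contraction principle; see Meir and Zhang [13].
- Putting noise in place of the unseen rows resembles Lindeberg's replacement method and the "random playout" of online learning [14].

What I believe to be new is the potential $V_k$, together with the observation that one leave-one-out minimizer $v$ controls both its drift and its lower tail. Since $v$ is independent of the incoming row, each step needs only the two single-direction moment bounds (4).
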